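# Optimal bounds for the singular values and singular functions of the truncated Fourier transform on $L^2(\cosh)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho_m^c$ and $g_m^c$ be the eigenvalues and normalised eigenfunctions of the kernel $\pi c\,\operatorname{sech}(\pi c(x-y)/2)$ on $(-1,1)$, and let $\tau(c)$ be Widom's decay rate. We prove that $4<\rho_m^c\cosh((m+\frac12)\tau)<2\pi$ for all $m\ge0$ and $c>0$. Both constants are optimal, and the middle term is $2\pi+O(1/m)$ uniformly in $c$. We also determine $\|g_m^c\|_\infty^2$ up to an additive error less than $1$, for all $m$ and $c$. The proofs rest on an exact description of each eigenvalue by the conformal modulus of an explicit quadrilateral.

## 1. Introduction

For $c>0$ define on $L^2(-1,1)$
$$(\mathcal Q_cg)(x)=\int_{-1}^1\pi c\,\operatorname{sech}\Big(\frac{\pi c}{2}(x-y)\Big)g(y)\,dy .$$
Let $\rho_0^c>\rho_1^c>\cdots$ be its eigenvalues and $g_m^c$ real eigenfunctions of norm $1$. The truncated Fourier transform $h\mapsto\hat h(c\,\cdot)$, from $L^2(\cosh(b_0\cdot))$ to $L^2(-1,1)$, has singular values $(\rho_m^{c/b_0}/c)^{1/2}$ and singular functions $g_m^{c/b_0}$ [GG, §2].

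With $K(\cdot)$ the complete elliptic integral of the first kind, put
$$k=\tanh\pi c,\qquad k'=\operatorname{sech}\pi c,\qquad K=K(k),\qquad K'=K(k'),$$
$$\tau=\frac{\pi K'}{K},\qquad \gamma=\frac{\pi^3c}{4kK^2},\qquad B=\frac{\pi c}{kK},\qquad \nu=m+\tfrac12 .$$
Section 2 shows that $B<1$, $\gamma<1$, $\gamma\asymp1/(1+c)$ and $\tau<\pi/(2c)$.

### Previous results

Widom [W] proved that $\log\rho_m^c\sim-m\tau$ as $m\to\infty$ with $c$ fixed. Gaillac and Gautier [GG] sought bounds valid for all $m$ and explicit in $c$. Their main results are
$$\rho_m^c\ge\pi e^{-\pi(m+1)/(2c)},\qquad \rho_m^c\ge\frac{2\sin^2 2c}{e^2c}\Big(\frac{2c}{7e^2\pi}\Big)^{2m}\quad(c\le\pi/4),$$
$$\rho_m^c\le\frac{C_1\,c^{2m+1}}{(1-c^2)\sqrt{m+3/4}}\quad(c<1),\qquad \|g_m^c\|_\infty\le C_2\max(1,c)^4\sqrt{\nu},$$
with absolute constants $C_1,C_2$. (The value $C_1=2\sqrt\pi$ in the arXiv version is too small, since $\rho_0^c\sim2\pi c$ as $c\to0$; the argument there gives $4\sqrt\pi$.) The upper and lower exponents do not match. The correct dependence of $\|g_m^c\|_\infty$ on $c$ is left open in [GG, §6].

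The same eigenvalues govern the truncated Hilbert and Laplace transforms (Corollary 4), so the following results also apply.

- Katsevich and Tovbis [KT] obtained large-$m$ asymptotics for the truncated Hilbert transform with fixed intervals, that is, with $c$ fixed.
- The Zolotarev-number bounds of Beckermann and Townsend [BT] for Cauchy matrices give, by discretisation, $\rho_m^c\le4e^{-m\tau}\rho_0^c$. This has the right exponent but is one-sided.
- Zhao and Serkh [ZS] gave an explicit upper bound, with a non-optimal exponent, for the truncated Laplace transform. They studied the sup-norms of its singular functions numerically.

### New results

**Theorem 1 (eigenvalues).** For all $c>0$ and $m\ge0$ the following hold.

**(a)** We have
$$\frac{4}{\cosh\nu\tau}<\rho_m^c<\frac{2\pi}{\cosh\nu\tau},$$
and the constants $4$ and $2\pi$ are optimal.

**(b)** We have
$$\frac{2\pi}{\cosh((m+1)\tau)}<\rho_m^c<\frac{2\pi}{\cosh((m+\frac12)\tau)},$$
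and for each $m$ the shifts $1$ and $\frac12$ are optimal.

**(c)** With $A_m=\dfrac{m!^2}{\Gamma(m+\frac12)\Gamma(m+\frac32)}$,
$$2^{-1/(2m+1)}\,\frac{2\pi}{\cosh\nu\tau}<\rho_m^c\le4\pi A_m\,e^{-\nu\tau},$$
and for each $m$ the constant $A_m$ is optimal.

Thus $\rho_m^c=2\pi\operatorname{sech}(\nu\tau)\,(1+O(1/\nu))$ uniformly in $c\in(0,\infty)$. Since $A_m=1-\frac1{4m}+O(m^{-2})$, the relative error has exact order $1/m$ for every fixed $c$. Part (a) also gives $\rho_m^c<\pi e^{-m\tau}\rho_0^c$, which improves the bound derived from [BT].

**Theorem 2 (eigenfunctions).** For all $c>0$ and $m\ge0$ the following hold.

**(a)** $\ \gamma\nu-\frac12\log2<g_m^c(\pm1)^2\le\gamma\nu$.

**(b)** For $|x|\le1$,
$$g_m^c(x)^2\Big(1-\frac{\sinh^2\pi cx}{\sinh^2\pi c}\Big)^{1/2}\le B,$$
and for each $c$ the constant $B$ is the smallest one valid for all $m$.

**(c)** $\ \max\{\frac12,\ \gamma\nu-\frac12\log2\}\le\|g_m^c\|_\infty^2\le\sqrt{B^2+\gamma^2\nu^2}$.

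In particular, with absolute implied constants,
$$\|g_m^c\|_\infty^2\asymp1+\frac{m}{1+c},\qquad\text{and}\qquad\|g_m^c\|_\infty<\tfrac32\sqrt\nu .$$
This settles the question in [GG, §6]: the factor $\max(1,c)^4$ can be removed, and the true coefficient of $\sqrt m$ decays like $c^{-1/2}$. Part (b) is an analogue of Bernstein's inequality for Legendre polynomials, whose constant $2/\pi$ is the limit of $B$ as $c\to0$.

Both theorems come from an exact description of the spectrum. For $\mu>0$ let
$$\Omega_{m,\mu}=\{\xi+i\eta:\ 0<\eta<\mu,\ |\xi|<\pi L(\eta)\},\qquad L(\eta)=m+1-\frac1\pi\arccos\frac{\cosh\eta}{\cosh\mu}.$$
This quadrilateral has two horizontal sides and two curved sides. Let $\mathcal R=\{|\operatorname{Re}w|<\pi,\ 0<\operatorname{Im}w<\tau\}$.

**Theorem 3.** We have $\rho_m^c=2\pi/\cosh\mu$, where $\mu$ is the unique positive number for which $\Omega_{m,\mu}$ can be mapped conformally onto $\mathcal R$ with each corner going to the corresponding corner.

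I do not claim as new the leading behaviour as $m\to\infty$ with $c$ fixed. What is new, to my knowledge, is Theorem 3 and the sharp two-sided bounds valid for all $m$ and $c$.

**Corollary 4.** Theorem 1 applies to the following operators.

1. For $a_1<a_2<a_3<a_4$, the operator $L^2(a_3,a_4)\to L^2(a_1,a_2)$ with kernel $\frac1{\pi(t-s)}$ has singular values $\rho_m^c/(2\pi)$, where $k^2=\frac{(a_2-a_1)(a_4-a_3)}{(a_3-a_1)(a_4-a_2)}$.
2. For $0<a_1<a_2$, the Laplace transform $L^2(a_1,a_2)\to L^2(0,\infty)$ has singular values $\sqrt{\rho_m^c/2}$, where $k=\frac{a_2-a_1}{a_2+a_1}$.

The error bounds for analytic continuation in [GG, §3.2] use the eigenvalues only through an estimate $\rho_m^c\ge\theta e^{-2\beta m}$. By Theorem 1 they hold with $\beta=\tau/2$, the smallest admissible value.

**Sources of the method.** Mapping onto a circular polygon by a quotient of solutions of a Fuchsian equation goes back to Schwarz and Klein. Bogatyrev [Bo] used this circle of ideas for Poincaré–Steklov integral equations. Other borrowed ideas are credited where they are used.

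## 2. Elliptic integrals

We use standard formulas from [DLMF, Chapters 19 and 22]. First,
$$K=\int_0^1\frac{dt}{\sqrt{(1-t^2)(1-k^2t^2)}}>\int_0^1\frac{dt}{1-k^2t^2}=\frac{\pi c}{k},\qquad \frac\pi2<K'<\frac{\pi}{2k}.$$
Hence
$$B<1,\qquad \tau<\frac{\pi}{2c},\qquad \frac\gamma\tau=\frac{\pi B}{4K'}<\frac12. \tag{1}$$

For $n\ge1$, the coefficient of $k^{2n}$ in $2K/\pi$ is $16^{-n}\binom{2n}{n}^2\ge\frac1{4n}$. So $(2K/\pi)^2\ge1+\sum_{n\ge1}\frac{k^{2n}}{2n}>\pi c/k$, which says that $\gamma<1$. Also $\gamma\to1$ as $c\to0$ and $\gamma\sim\pi/(4c)$ as $c\to\infty$. Thus $\gamma\asymp1/(1+c)$.

Legendre's relation gives $\frac{d}{dk}\frac{K'}{K}=-\frac{\pi}{2kk'^2K^2}$, and the nome $q=e^{-\tau}$ satisfies $q\sim k^2/16$ as $k\to0$. Therefore
$$\frac{d\tau}{dc}=-\frac{2\gamma}{c},\qquad e^{-\tau/2}\sim\frac{\pi c}{4}\quad(c\to0). \tag{2}$$
In particular $\tau$ is a decreasing bijection of $(0,\infty)$.

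Integrating the Fourier series of $k\operatorname{sn}u$ [DLMF, 22.11.1] over $[0,K]$ gives
$$\pi c=\operatorname{artanh}k=4\sum_{j\ge0}\frac{q^{j+1/2}}{(2j+1)(1-q^{2j+1})}. \tag{3}$$

From now on let
$$a=e^{-\pi c},\qquad b=e^{\pi c},\qquad P(z)=(z^2-a^2)(z^2-b^2),\qquad \omega=k'K,$$
and let $D$ be the open first quadrant. The substitutions $s=\tan(\phi/2)$ and $2t/(1+t^2)=k'\sin\phi$ give
$$\int_0^\infty\frac{ds}{\sqrt{P(is)}}=\omega,\qquad\int_0^a\frac{dt}{\sqrt{P(t)}}=\frac{k'K'}2 .$$
So the Schwarz–Christoffel map
$$w(z)=\pi+\frac{2\pi i}{\omega}\int_0^z\frac{dt}{\sqrt{P(t)}} \tag{4}$$
takes $D$ conformally onto $\mathcal R$. It sends $0,\,a,\,b,\,\infty$ to $\pi,\ \pi+i\tau,\ -\pi+i\tau,\ -\pi$.

## 3. The eigenfunctions in the complex plane

The substitution $t=e^{\pi cx}$, $g(x)=\sqrt{\pi ct}\,f(t)$ is unitary. It turns $\mathcal Q_c/(2\pi)$ into the operator
$$(Tf)(s)=\frac1\pi\int_a^b\frac{f(t)}{s+t}\,dt\quad\text{on }L^2(a,b).$$

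*Proof of Corollary 4.* The kernel $1/(t-s)$ is invariant under unitary changes of variable by increasing Möbius maps. Equality of cross-ratios provides such a map from $(a_1,\dots,a_4)$ to $(-b,-a,a,b)$, and $s\mapsto-s$ then gives $T$. For the Laplace transform $\mathcal L$, the operator $\mathcal L^*\mathcal L$ has kernel $1/(s+t)$, and a dilation turns it into $\pi T$. ∎

We use Kellogg's theorem [Ke; P]: if a continuous symmetric kernel $\kappa$ on $[a,b]^2$ satisfies $\det[\kappa(s_i,t_j)]>0$ for all increasing tuples $(s_i)$ and $(t_j)$, then its nonzero eigenvalues are positive and simple, and the eigenfunction of index $m\ge0$ changes sign exactly $m$ times. Cauchy's determinant formula shows that this applies to $T$.

By simplicity, each $g_m^c$ is even or odd. Also $\mathcal Q_c/(2\pi)$ is a compression of the Fourier multiplier $\operatorname{sech}(\xi/c)$, so its eigenvalues lie in $(0,1)$.

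Fix $m$ and $c$. Write $g=g_m^c$, let $f$ be the corresponding eigenfunction of $T$, and put
$$\lambda=\lambda_m=\frac{\rho_m^c}{2\pi}=\frac1{\cosh\mu}=\cos\alpha,\qquad \mu>0,\quad 0<\alpha<\frac\pi2 .$$
The formula
$$f(z)=\frac1{\pi\lambda}\int_a^b\frac{f(t)}{z+t}\,dt \tag{5}$$
extends $f$ holomorphically to $\hat{\mathbb C}\setminus[-b,-a]$. Let $t_1<\dots<t_m$ be its sign changes in $(a,b)$.

**Lemma 5.** The only zeros of $f$ in $\hat{\mathbb C}\setminus[-b,-a]$ are $t_1,\dots,t_m$ and $\infty$, and all are simple. As $s$ goes from $0$ to $\infty$, $\arg f(is)$ changes by $-\pi\nu$.

*Proof.* We factor out a Blaschke product, as is customary in the theory of widths [FM]. Let $\Pi(z)=\prod_j\frac{z-t_j}{z+t_j}$. Choose the sign of $f$ so that $f\Pi\ge0$ on $[a,b]$.

As a function of $t$, $\Pi(t)/(t+z)$ equals $\Pi(z)^{-1}/(t+z)$ plus a linear combination of the functions $1/(t+t_j)$. These are orthogonal to $f$, because $f(t_j)=0$. Hence
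$$f=\Pi F,\qquad F(z)=\frac1{\pi\lambda}\int_a^b\frac{f(t)\Pi(t)}{z+t}\,dt .$$
Since $f\Pi\ge0$, the function $F$ has no zero in $\mathbb C\setminus[-b,-a]$, and $zF(z)$ has a positive limit at $\infty$. Also $\operatorname{Re}F(is)>0$, so $\arg F(is)$ changes by $-\pi/2$. Each factor of $\Pi$ contributes $-\pi$. ∎

For $\operatorname{Re}z>0$ and $z\notin[a,b]$, formula (5) gives
$$f(-z)=\frac{f(z)}{\pi\lambda}\log\frac{z-b}{z-a}+h(z),\qquad h(z)=\frac1{\pi\lambda}\int_a^b\frac{f(t)-f(z)}{t-z}\,dt. \tag{6}$$
Here $h$ is holomorphic in the right half-plane and real on $(0,\infty)$. Define
$$R(z)=f(-z)/f(z).$$

**Lemma 6.** We have
$$R'(z)=\frac{C}{f(z)^2P(z)},\qquad C=\frac{2b(b^2-a^2)f(b)^2}{\pi\lambda}>0. \tag{7}$$
Moreover $h(t_j)\ne0$ for each $j$, and $(Pf')'=(\chi-2z^2)f$ for a real constant $\chi$.

*Proof.* The function $W=f^2R'=-f(z)f'(-z)-f'(z)f(-z)$ is even and holomorphic off $\pm[a,b]$. By (6), in the right half-plane
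$$W=\frac{f^2}{\pi\lambda}\Big(\frac1{z-b}-\frac1{z-a}\Big)+h'f-hf'.$$
So the only singularities of $W$ are simple poles at $\pm a,\pm b$. Since $R$ is holomorphic at $\infty$, $W=O(z^{-4})$ there. Thus $PW$ is constant, and the residue at $b$ gives $C$.

By (7), $R'$ has a double pole at $t_j$, so (6) forces $h(t_j)\ne0$.

Put $\tilde f(z)=f(-z)$. Differentiating $PW=C$ shows that $E:=(Pf')'/f$ equals $(P\tilde f')'/\tilde f$, so $E$ is even. The continuation of $\tilde f$ from the upper half-plane is holomorphic and nonzero at $t_j$, so $E$ has no pole there. Hence $E$ is entire. Since $E\sim-2z^2$ at $\infty$, we get $E=\chi-2z^2$. ∎

The differential equation in Lemma 6 is the known commuting equation [W; BG].

## 4. The conformal map

We now construct the map in Theorem 3. By Lemma 5 and (6), $R$ is holomorphic and zero-free in $D$. It extends continuously, with values in $\hat{\mathbb C}$, to the closure $\overline D\subset\hat{\mathbb C}$. By (6) and (7), its boundary values are as follows.

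1. On $[0,a]$, $R$ increases from $1$ to $+\infty$.
2. On $(a,b)$, $\operatorname{Im}R=1/\lambda=\cosh\mu$. On each of the $m+1$ intervals cut out by the $t_j$, $\operatorname{Re}R$ decreases from $+\infty$ to $-\infty$.
3. On $[b,\infty]$, $R$ increases from $-\infty$ to $-1$.
4. On the imaginary axis, $|R|=1$ and
$$\frac{d}{ds}\arg R(is)=\frac{C}{|f(is)|^2P(is)}>0. \tag{8}$$
By Lemma 5, $\arg R(is)$ increases from $0$ to $2\pi\nu$.

The maximum principle for $1/R$ gives $|R|\ge1$ on $\overline D$. With $r=e^{-\mu}$, the function
$$U=\frac{rR-i}{R-ir}$$
is therefore holomorphic in $D$ and continuous on $\overline D$. Write $U=e^{-\eta+i\theta}$ on the boundary. We follow $\theta$ continuously, starting from $U(0)=e^{-i\alpha}$.

For real $R$,
$$U=\frac{r(R^2+1)-i(1-r^2)R}{R^2+r^2},\qquad |U|^2=\frac{r^2R^2+1}{R^2+r^2}.$$
Thus $2\operatorname{Re}U=\lambda(1+|U|^2)$, that is, $\cos\theta=\lambda\cosh\eta$. Also $\sin\theta$ has the sign of $-R$, and $\eta$ increases from $0$ to $\mu$ as $|R|$ increases from $1$ to $\infty$. The four boundary arcs are now mapped as follows.

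1. On $[0,a]$, $\eta$ increases from $0$ to $\mu$ and $\theta=-\arccos(\lambda\cosh\eta)$.
2. On $[a,b]$, with $X=\operatorname{Re}R$, we have $U=r\,\frac{X-i\sinh\mu}{X+i\sinh\mu}$. So $\eta=\mu$, and $\theta$ decreases from $0$ to $-2\pi(m+1)$.
3. On $[b,\infty]$, $\eta$ decreases from $\mu$ to $0$ and $\theta=-2\pi(m+1)+\arccos(\lambda\cosh\eta)$. The final value of $\theta$ is $-2\pi(m+1)+\alpha$.
4. The map $R\mapsto U$ preserves the unit circle, reverses its orientation, and sends $1,\,i,\,-1$ to $e^{-i\alpha},\,-1,\,e^{i\alpha}$. So along the imaginary axis from $0$ to $\infty$, $\eta=0$ and $\theta$ decreases from $-\alpha$ by $2\pi m+2\pi-2\alpha$. Its final value is again $-2\pi(m+1)+\alpha$.

Thus $U(\partial D)$ has winding number $0$ about the origin, and $U$ has no zeros. Hence
$$\zeta=\pi(m+1)-i\log U=\pi(m+1)+\theta+i\eta$$
is holomorphic in $D$ and continuous on $\overline D$. By the list above it maps $\partial D$ homeomorphically onto the Jordan curve $\partial\Omega$, where $\Omega=\Omega_{m,\mu}$. By the argument principle it maps $D$ conformally onto $\Omega$. So
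$$\Psi=w\circ\zeta^{-1}:\Omega\to\mathcal R$$
is conformal and matches the corners. It is a homeomorphism of the closures. By reflection it extends across the four open sides with nonzero derivative.

We also record that $R=i(rU-1)/(U-r)$, so
$$\Big|\frac{dR}{dU}\Big|=\frac{1-r^2}{|U-r|^2}. \tag{9}$$

## 5. Distortion estimates

Put $M=\mu/\tau$ and $L_0=L(0)=m+1-\alpha/\pi$. Note that $L_0>\nu$.

**Lemma 7.** On the open bottom side of $\Omega$, $M\Psi'>1$. On the open top side, $0<M\Psi'<1$. Moreover
$$\nu<L_0<M<m+1,\qquad 0<\mu-\nu\tau<\frac{\log2}{2\nu}. \tag{10}$$

*Proof.* The function $Y=\operatorname{Im}\Psi-\eta/M$ is harmonic in $\Omega$ and continuous on $\overline\Omega$. It vanishes on both closed horizontal sides.

On the open curved sides $\operatorname{Re}\Psi$ is constant, so the outward normal derivative of $\operatorname{Im}\Psi$ vanishes. Since $L'>0$, the outward normal there has negative $\eta$-component. Hence $\partial_nY>0$, and $Y$ cannot attain its minimum on these sides. So $Y\ge0$ and $Y\not\equiv0$.

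On the horizontal sides $\Psi'>0$ and $\partial_\eta Y=\Psi'-1/M$. Hopf's lemma gives the two pointwise inequalities. Integrating them along the two sides, whose images have length $2\pi$, gives $L_0<M<m+1$.

For the last bound we use the length–area method. The image of each horizontal cross-cut of $\Omega$ has length at least $2\pi$. By Cauchy–Schwarz,
$$(2\pi)^2\le2\pi L(\eta)\int|\Psi'(\xi+i\eta)|^2\,d\xi .$$
Since $\mathcal R$ has area $2\pi\tau$,
$$\tau\ge\int_0^\mu\frac{d\eta}{L(\eta)}\ge\frac{\mu^2}{\int_0^\mu L(\eta)\,d\eta}.$$
Next, $\int_0^\mu\arccos\frac{\cosh\eta}{\cosh\mu}\,d\eta=\frac\pi2\log\cosh\mu$. Indeed, both sides vanish at $\mu=0$, and the derivative of the left side is
$$\tanh\mu\int_0^\mu\frac{\cosh\eta\,d\eta}{\sqrt{\sinh^2\mu-\sinh^2\eta}}=\frac\pi2\tanh\mu .$$
Therefore
$$M\mu\le\int_0^\mu L\,d\eta=(m+1)\mu-\tfrac12\log\cosh\mu<\nu\mu+\tfrac12\log2 .$$
Dividing by $M>\nu$ finishes the proof. ∎

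*End of the proof of Theorem 3.* It remains to prove uniqueness. For fixed $m$, the number $\mu=\mu(c)$ is continuous in $c$, and by (10) it takes every positive value. Suppose $\Omega_{m,\mu^*}$ is equivalent to $\mathcal R$, and write $\mu^*=\mu(c^*)$. By Section 4 and the conformal invariance of the modulus, $\tau(c^*)=\tau(c)$. Hence $c^*=c$. ∎

## 6. The endpoint value

Put $N=\lambda C\omega^2/(2\pi)$. We have $g(1)^2=\pi c\,bf(b)^2$ and $b^2-a^2=4k/k'^2$, so (7) gives
$$g(\pm1)^2=\gamma N. \tag{11}$$

**Lemma 8.** $\ \dfrac{\log\cosh\mu}{\tau}\le N\le\min\{\nu,\ M\tanh\mu\}$.

*Proof.* Regard $R$ as a function of $w\in\mathcal R$, and let $\psi=|dR/dw|=-d\arg R/dw$ on the bottom side. By (4) and (8), at the point corresponding to $z=is$,
$$\psi=\frac{C\omega}{2\pi|f(is)|^2\sqrt{P(is)}}.$$
From (5) and $\int_{\mathbb R}\frac{ds}{(t+is)(t'-is)}=\frac{2\pi}{t+t'}$ we get $\int_0^\infty|f(is)|^2ds=1/\lambda$. Together with the total change of $\arg R$, this gives
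$$\frac1{2\pi}\int_{-\pi}^{\pi}\psi\,dw=\nu,\qquad\frac1{2\pi}\int_{-\pi}^{\pi}\frac{dw}{\psi}=\frac1N. \tag{12}$$
So $N$ is the harmonic mean of $\psi$ and $\nu$ is its arithmetic mean. Hence $N\le\nu$. (This step parallels the Moser–Deift–Simon inequality for rotation numbers [DS].)

For the lower bound, let $v=\log|R|$. Since $R$ is real and nonzero on the open vertical sides, reflection extends $v$ to a $4\pi$-periodic harmonic function in the strip $0<\operatorname{Im}w<\tau$. It vanishes on the lower edge, and its lower limit on the upper edge is at least $\log\cosh\mu$. The minimum principle gives $v\ge\tau^{-1}(\log\cosh\mu)\operatorname{Im}w$. By the Cauchy–Riemann equations, $\psi$ is the inward normal derivative of $v$. So $\psi\ge\tau^{-1}\log\cosh\mu$, and the same bound holds for $N$.

Finally, on the bottom side of $\Omega$ we have $U=e^{i\theta}$ with $\theta=\xi-\pi(m+1)$. By (9),
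$$\psi=\frac{\tanh\mu}{(1-\lambda\cos\theta)\Psi'}.$$
So (12) becomes
$$\frac{M^2\tanh\mu}{N}=\frac1{2\pi}\int_{-\pi L_0}^{\pi L_0}(1-\lambda\cos\theta)(M\Psi')^2\,d\xi .$$
Let $d=M-L_0$, so that $0<d<\alpha/\pi$ by (10). On this side,
$$\int\cos\theta\,d\xi=-2\sin\alpha,\qquad\int(M\Psi'-1)\,d\xi=2\pi d .$$
Using $(M\Psi')^2\ge1+2(M\Psi'-1)$ and $M\Psi'-1>0$, we obtain
$$\frac{M^2\tanh\mu}{N}\ge L_0+\frac{\lambda\sin\alpha}{\pi}+2(1-\lambda)d .$$
Since $\sin\alpha\ge\alpha\cos\alpha\ge\pi d\lambda$, the right side is at least
$$L_0+(\lambda^2-2\lambda+2)d=M+(1-\lambda)^2d\ge M.$$
Thus $N\le M\tanh\mu$. ∎

Since $\log\cosh\mu>\nu\tau-\log2$, the lemma implies
$$\nu-\frac{\log2}{\tau}<N\le\nu. \tag{13}$$

## 7. Proof of Theorem 1

**Part (b).** The inequalities say that $\nu<M<m+1$, which is in (10). Fix $m$. As $c\to0$ we have $\tau\to\infty$, so $M\to\nu$ by (10). As $c\to\infty$ we have $\mu<(m+1)\tau\to0$, so $\alpha\to0$ and $M\to m+1$. Hence both shifts are optimal.

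**Lower bound in (c).** By (10), $\cosh\mu/\cosh\nu\tau<e^{\mu-\nu\tau}<2^{1/(2m+1)}$.

**Inequalities in (a).** The upper bound is in (b). For $m\ge1$ the lower bound follows from the previous step, because $2^{-1/3}>2/\pi$. For $m=0$ we must show $\lambda_0>\frac2\pi\operatorname{sech}(\tau/2)$. Let $q=e^{-\tau}$.

Suppose $q\ge1/3$. The ratio $\cosh\tau/\cosh(\tau/2)$ increases with $\tau$, so it is at most $5\sqrt3/6<\pi/2$. The bound $\lambda_0>\operatorname{sech}\tau$ from (b) then suffices.

Suppose $q<1/3$. The trace of $\mathcal Q_c/(2\pi)$ is $\sum_j\lambda_j=c$, and (b) gives $\sum_{j\ge1}\lambda_j<2q^{3/2}/(1-q)$. Keeping two terms of (3),
$$\begin{aligned}\lambda_0-\frac2\pi\operatorname{sech}\frac\tau2&>\frac4\pi\Big(\frac{q^{1/2}}{1-q}+\frac{q^{3/2}}{3(1-q^3)}-\frac{q^{1/2}}{1+q}\Big)-\frac{2q^{3/2}}{1-q}\\&=\frac{2q^{3/2}}{\pi(1-q)}\Big(\frac4{1+q}+\frac{2}{3(1+q+q^2)}-\pi\Big).\end{aligned}$$
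The last bracket exceeds $3+\frac6{13}-\pi>0$.

**Upper bound in (c).** We differentiate in $c$, as Fuchs [F] did for the sinc kernel. The kernel $\kappa=\frac c2\operatorname{sech}(\pi c(x-y)/2)$ satisfies $c\,\partial_c\kappa=(1+x\partial_x+y\partial_y)\kappa$. Since $\lambda$ is simple, first-order perturbation theory gives
$$c\,\frac{d\lambda}{dc}=\lambda\Big(1+\int_{-1}^1x\,(g^2)'\,dx\Big)=2\lambda\,g(1)^2 .$$
By (2) and (11), $d\log\lambda/d\tau=-N\ge-\nu$. So $\lambda_me^{\nu\tau}$ is nondecreasing in $\tau$. The bound and the optimality of $A_m$ both follow once we show that
$$\lambda_me^{\nu\tau}\to2A_m\qquad(c\to0). \tag{14}$$

Let $\varepsilon=\tanh(\pi c/2)$. The unitary change of variable $x\mapsto\varepsilon^{-1}\tanh(\pi cx/2)$ turns $\kappa$ into
$$\frac{\varepsilon}{\pi(1-\varepsilon^2xy)}=\frac1\pi\sum_{j\ge0}\varepsilon^{2j+1}x^jy^j\quad\text{on }(-1,1).$$
The Cauchy–Binet formula then gives
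$$\sum_{j_0<\dots<j_m}\lambda_{j_0}\cdots\lambda_{j_m}=\pi^{-m-1}\sum_{j_0<\dots<j_m}\varepsilon^{\sum_i(2j_i+1)}\operatorname{Gram}(x^{j_0},\dots,x^{j_m}).$$
As $c\to0$, each side is asymptotic to its term with $(j_0,\dots,j_m)=(0,\dots,m)$. On the left this follows from (a). On the right it holds because every Gram determinant is at most $2^{m+1}$.

Now $\operatorname{Gram}(1,\dots,x^m)$ is the product of the squared norms $\pi4^{-j}A_j$, $0\le j\le m$, of the monic Legendre polynomials. Taking the quotient of the relations for $m$ and $m-1$ gives $\lambda_m\sim2A_m(\varepsilon/2)^{2m+1}$. By (2), $\varepsilon/2\sim e^{-\tau/2}$, which proves (14).

**Optimality in (a).** By (14), $\rho_0^c\cosh(\tau/2)\to2\pi A_0=4$ as $c\to0$. By (b) and (c), $\rho_m^c\cosh\nu\tau\to2\pi$ as $m\to\infty$. ∎

## 8. Proof of Theorem 2

**Part (a)** follows from (11), (13) and the inequality $\gamma/\tau<\frac12$ in (1).

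**Part (b).** On $(a,b)$ we have $U=re^{i\theta}$, so (9) gives $|dR/d\theta|=\sinh\mu/(2\sin^2(\theta/2))$. By (4), (7) and the chain rule, away from the $t_j$,
$$\frac{C}{f^2|P|}=\frac{\sinh\mu}{2\sin^2(\theta/2)}\cdot\frac1{\Psi'}\cdot\frac{2\pi}{\omega\sqrt{|P|}}.$$
At $t=e^{\pi cx}$ we have $g^2=\pi ctf^2$ and $\sqrt{|P|}=2t(\sinh^2\pi c-\sinh^2\pi cx)^{1/2}$. Also $\omega\sinh\pi c=kK$ and $C=2\pi N/(\lambda\omega^2)$. Substituting gives the identity
$$g(x)^2\Big(1-\frac{\sinh^2\pi cx}{\sinh^2\pi c}\Big)^{1/2}=B\cdot\frac{N}{M\tanh\mu}\cdot M\Psi'\cdot\sin^2\frac\theta2, \tag{15}$$
where $\Psi'$ is evaluated on the top side of $\Omega$. By Lemmas 7 and 8, each of the last three factors is at most $1$. This proves the inequality.

For optimality, fix $c$ and $\delta\in(0,1)$, and let $m\to\infty$. By (10) and (13), $N/(M\tanh\mu)\to1$. On the top side, $1-M\Psi'$ is positive and has integral $2\pi(m+1-M)<\pi$. The part of that side where $\sin^2(\theta/2)>1-\delta$ has length proportional to $m+1$. For large $m$ it therefore contains a point where $M\Psi'>1-\delta$. By (15), $B$ cannot be decreased.

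**Part (c).** The lower bound follows from (a) and $\|g\|_2=1$.

For the upper bound put $\ell=\pi c$ and $G(u)=g(u/\ell)$, a constant multiple of $e^{u/2}f(e^u)$. This function is analytic on $[-\ell,\ell]$. The equation in Lemma 6 becomes
$$(pG')'+ZG=0,\qquad p=\cosh2\ell-\cosh2u,\qquad Z=\Lambda-\tfrac34\cosh2u,$$
with $\Lambda$ a real constant. By parity, $|G|$ attains its maximum at some $u_0\in[0,\ell]$. We claim that
$$|G(\ell)|\ge e^{-3(\ell-u_0)/8}\,|G(u_0)|. \tag{16}$$
We may assume $u_0<\ell$. Then $G'(u_0)=0$ and $G(u_0)G''(u_0)\le0$, so $Z(0)\ge Z(u_0)\ge0$.

*Step 1: $G$ has no zero in $[u_0,\ell]$.* This is Sonin's classical argument. By Lemma 5, $G(\ell)\ne0$ and all zeros of $G$ are simple. Suppose $G(u_1)=0$ with $u_0<u_1<\ell$. Let $u_2\in(u_1,\ell]$ be the first zero of $pG'$ after $u_1$.

On $(u_1,u_2)$ the functions $G$ and $pG'$ have the same sign, and $G(u_2)\ne0$. Hence $G(u_2)\,(pG')'(u_2)\le0$, that is, $Z(u_2)\ge0$. So $p$ and $Z$ are positive and decreasing on $[u_0,u_2)$. There the function $S=G^2+pG'^2/Z$ satisfies
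$$S'=-(pZ)'\,(G'/Z)^2\ge0,$$
with strict inequality near $u_1$. Moreover
$$|pG'(u)|=\Big|\int_u^{u_2}ZG\Big|\le\|G\|_\infty Z(u)(u_2-u),$$
so $S(u)\to G(u_2)^2$ as $u\uparrow u_2$. Thus $G(u_2)^2>S(u_0)=G(u_0)^2$, contradicting the choice of $u_0$.

*Step 2: a Riccati bound.* By Step 1, $\varphi=-G'/G$ is smooth on $[u_0,\ell]$. It vanishes at $u_0$ and satisfies
$$p\varphi'=Z+p\varphi^2+2\varphi\sinh2u .$$
Suppose its maximum is positive, attained at $u\in(u_0,\ell]$. Then $p\varphi'=0$ at $u$, either because $u$ is interior or because $p(\ell)=0$. Hence
$$2\varphi(u)\sinh2u\le-Z(u)\le Z(0)-Z(u)=\tfrac32\sinh^2u .$$
So $\varphi\le\frac38$ on $[u_0,\ell]$, and integration gives (16).

*Step 3: conclusion.* Let $s_0=\sinh^2u_0/\sinh^2\ell$, so that $s_0\le e^{-2(\ell-u_0)}$. By (16) and part (a),
$$s_0\,\|g\|_\infty^4\le g(1)^4\le\gamma^2\nu^2 .$$
By part (b), $(1-s_0)\|g\|_\infty^4\le B^2$. Adding the two inequalities gives $\|g\|_\infty^4\le B^2+\gamma^2\nu^2$. ∎
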